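\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{q}[definition]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\two}{{\rm II}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sol}{\mathfrak{S}}
\newcommand{\weak}{\rightharpoonup}

\title[A short proof of the fundamental theorem of submanifold theory]
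{A short proof of the fundamental theorem of submanifold theory with supercritical low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fundamental theorem of submanifold theory recovers an isometric immersion of a simply-connected manifold $(\M^n,g)$ into $\R^{n+k}$ from a solution $\sol$ to the Gauss--Codazzi--Ricci equations. Li and Su formulated it for $\sol$ in the weak Morrey space $L^{p,n-p}_w$, $2<p\le n$, and approached it through Coulomb--Uhlenbeck gauges and compensated compactness.

We give an elementary proof of their theorem, which uses only that $\sol\in L^2$ and needs no smallness condition. We mollify the connection, transport a frame along the rays from a centre chosen by averaging, and pass to the limit by Rellich's theorem. The only estimate required is an $L^1$-bound for a smooth linear ODE. This also gives a short proof of the nonlinear Poincar\'e lemma of Auckly and Kapitanski for orthogonal connections.
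\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

\subsection{Submanifold theory}
The second fundamental form $\two$ and the normal connection of a Euclidean submanifold satisfy the Gauss--Codazzi--Ricci equations. The \emph{fundamental theorem of submanifold theory} is the converse: on a simply-connected Riemannian manifold $(\M^n,g)$, each solution $\sol$ to these equations comes from an isometric immersion $\iota:\M\to\R^{n+k}$, which it determines up to a rigid motion. A proof for smooth data is in Tenenblat \cite{ten}.

Versions for rough data are of interest in nonlinear elasticity, where deformations of finite energy need not be smooth. After the early work of Hartman--Wintner \cite{hw}, S.~Mardare treated surfaces with $\sol\in L^\infty$ \cite{m1} and with $\sol\in L^p$, $p>2$ \cite{m2}. The case $\sol\in L^p$, $p>n$, in any dimension and codimension is due to S.~Mardare \cite{m3} and Szopos \cite{sz}.

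\subsection{The critical and supercritical cases}\label{subsec: critical}
The immersion is found by solving a \emph{Pfaff} system and then a \emph{Poincar\'e} system,
\begin{equation}\label{pfaff}
dP+\Omega P=0,\qquad d\iota=P^\top\omega,
\end{equation}
where $\Omega$ is an antisymmetric matrix of $1$-forms built from $g$ and $\sol$, and $\omega$ is a coframe (see \S\ref{subsec: cartan}). All the difficulty lies in the first system. Its compatibility condition $d\Omega+\Omega\wedge\Omega=0$ makes sense as soon as $\Omega\in L^2$, but for $\Omega\in L^p$ with $p\le n$ the solution may be discontinuous.

\begin{q}\label{q}
Is $\sol\in L^2$ enough to construct the immersion, whatever the dimension?
\end{q}

Litzinger \cite{l} proved that it is for surfaces, by means of Coulomb gauges. For $n\geq 3$, Li--Su \cite{ls} stated Theorem~\ref{thm: morrey} below. Their argument combines a variant of the Rivi\`ere--Struwe gauge construction \cite{rs}, the Hardy space estimate of \cite{clms}, and $\mathcal{H}^1$--BMO duality. An affirmative answer to Question~\ref{q} had been announced in the preprint \cite{li20}, but the later works \cite{ls,li24} treat it as open.

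The closest earlier result comes from the study of the Skyrme model. Auckly--Kapitanski \cite[Lemma~3]{ak} proved that a distributionally flat $L^2$-connection on a cube, with compact structure group, has the form $u^{-1}du$ with $u\in W^{1,2}$. This is the local solubility of the Pfaff system, and together with classical arguments it already answers Question~\ref{q}. Their proof is an induction over coordinate directions. It selects slices on which the connection, its brackets and their mollifications behave well, solves an ODE with rough coefficients at each stage, and then justifies differentiating the solution in the transversal directions.

\subsection{Main result}
Our purpose is to give a simple, self-contained proof of the following statement, which is \cite[Theorem~1.3]{ls}.

\begin{theorem}\label{thm: morrey}
Let $n\ge3$, $k\geq 0$ and $2<p\le n$, and let $(\M^n,g)$ be closed and simply-connected. Every weak solution $\sol\in L^{p,n-p}_w$ to the Gauss--Codazzi--Ricci equations of codimension $k$ is the extrinsic geometry of an isometric immersion $\iota:\M\to\R^{n+k}$ of class $L^{p,n-p}_{2,w}$. Any two such immersions differ by a rigid motion of $\R^{n+k}$.
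\end{theorem}

The Morrey scale plays no part in the construction, so we prove a stronger statement as our main theorem.

\begin{theorem}\label{thm: main}
Let $n\ge2$ and $k\ge0$, and let $(\M^n,g)$ be simply-connected. Every weak solution $\sol\in L^2_\loc$ to the Gauss--Codazzi--Ricci equations of codimension $k$ is the extrinsic geometry of an isometric immersion $\iota\in W^{2,2}_\loc(\M;\R^{n+k})$. It is unique up to a rigid motion, and
\begin{equation}\label{hessian}
|\na d\iota|=|\two|\qquad\text{a.e. on }\M.
\end{equation}
\end{theorem}

\subsection{Gauss--Codazzi--Ricci equations and Cartan formalism}\label{subsec: cartan}
Throughout, $(\M,g)$ is smooth and connected, with Levi-Civita connection $\na$; rough metrics are covered in Remark~\ref{rem: rough}. Let $E\to\M$ be a smooth vector bundle of rank $k$ with a smooth fibre metric $g^E$, and put $m=n+k$. The datum $\sol=(\two,\na^E)$ consists of a symmetric $E$-valued $2$-tensor and a metric connection on $E$. Its regularity is that of its coefficients in smooth local frames.

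Define $S_\eta$ by $g(S_\eta X,Y)=g^E(\two(X,Y),\eta)$. Then
\begin{equation}\label{D}
D_X(Y+\eta):=\big(\na_XY-S_\eta X\big)+\big(\two(X,Y)+\na^E_X\eta\big)
\end{equation}
is a metric connection on $V:=T\M\oplus E$. Take a smooth local orthonormal frame $e_1,\dots,e_m$ of $V$ whose first $n$ vectors span $T\M$, and let $\omega^1,\dots,\omega^n$ be dual to those vectors. Writing $De_b=\sum_a\Omega^a_b\,e_a$, we have
\[
\Omega=\begin{bmatrix}\Gamma&-H^\top\\ H&N\end{bmatrix}=-\Omega^\top,
\qquad \omega:=(\omega^1,\dots,\omega^n,0,\dots,0)^\top,
\]
where $\Gamma$ and $N$ are the connection forms of $\na$ and $\na^E$, and $H^\alpha_j=g^E(\two(\cdot,e_j),e_\alpha)$. Since $\na$ is torsion-free and $\two$ is symmetric, the first structural equation holds:
\begin{equation}\label{first}
d\omega+\Omega\wedge\omega=0.
\end{equation}
The Gauss, Codazzi and Ricci equations are, in this order,
\[
d\Gamma+\Gamma\wedge\Gamma=H^\top\wedge H,\qquad
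dH+H\wedge\Gamma+N\wedge H=0,\qquad
dN+N\wedge N=H\wedge H^\top .
\]
They are the blocks of the second structural equation
\begin{equation}\label{second}
d\Omega+\Omega\wedge\Omega=0.
\end{equation}
Thus $\sol\in L^2_\loc$ is a \emph{weak solution} if \eqref{second} holds in the sense of distributions in each such frame.

As in \cite{ls}, $\iota\in W^{2,2}_\loc(\M;\R^m)$ is an \emph{isometric immersion} if $d\iota(X)\cdot d\iota(Y)=g(X,Y)$ a.e. Its \emph{extrinsic geometry} is $\sol$ if there is a $W^{1,2}_\loc$-field $\nu$ of linear isometries from $E$ onto the normal spaces of $\iota$ such that, for smooth $X,Y,\eta$,
\begin{equation}\label{extrinsic}
\big[\p_X(d\iota(Y))\big]^\perp=\nu\big(\two(X,Y)\big),\qquad
\big[\p_X(\nu\eta)\big]^\perp=\nu\big(\na^E_X\eta\big)\qquad\text{a.e.}
\end{equation}
A \emph{rigid motion} is a map $z\mapsto Qz+b$ with $Q\in O(m)$ and $b\in\R^m$.

\subsection{Isometric immersions in the radial gauge}
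Mollification destroys the flatness \eqref{second}, but when $\Omega\in L^2$ the curvature it creates tends to zero in $L^1$. It therefore suffices to prove a statement about \emph{smooth} connections on a ball:
\begin{equation}\tag{$\ast$}\label{idea}
\text{if the curvature of $A$ is small in $L^1$, then $dP+AP$ is small in $L^1$ for some orthogonal $P$.}
\end{equation}
We take for $P$ the parallel transport along the rays from a point $y$. The error $dP+AP$ at $x$ is bounded by an integral of the curvature over the segment $[y,x]$. The size of $A$ does not appear, because parallel transport is an isometry. Averaging over $y$ gives \eqref{idea}.

\subsection{Organisation and remarks}
In \S\ref{sec: prelim} we fix notation and list the textbook facts that we use. In \S\ref{sec: gauge} we prove \eqref{idea} and solve the Pfaff system. Theorems~\ref{thm: main} and \ref{thm: morrey} are proved in \S\ref{sec: proof}, and a weak compactness corollary is recorded in \S\ref{sec: compactness}.

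No result from the papers discussed above is used, but the ingredients have precedents. The radial (or exponential) gauge and its expression through the curvature are classical; see Uhlenbeck \cite{u}. Averaging over the centre is borrowed from the linear theory, namely the usual proof of Poincar\'e's inequality on convex sets and the homotopy operator of Iwaniec--Lutoborski \cite{il}. Mollification, ODEs and the compactness of the group all appear in \cite{ak}, and the passage from the Pfaff system to the immersion is the classical one \cite{ten}. Our contribution is to solve the Pfaff system through \eqref{idea}. Compared with \cite{ak}, there is no induction, no restriction to slices, and no ODE with rough coefficients. Compared with \cite{l,ls}, there is no elliptic theory, harmonic analysis or smallness condition.

The last point matters for Theorem~\ref{thm: morrey}. The Coulomb gauge in \cite{ls} requires a small Morrey norm, which is sought there by shrinking the ball. This cannot be done for every element of $L^{p,n-p}_w$: the function $|x|^{-1}$ has the same norm on all balls centred at the origin.

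\section{Preliminaries}\label{sec: prelim}

\subsection{Geometry}
Matrices carry the Frobenius norm, which is unchanged by multiplication by orthogonal matrices. For a matrix-valued $1$-form $A=\sum_jA_j\,dx^j$ on a subset of $\R^n$, the curvature $F_A=dA+A\wedge A$ has components
\[
F_{ij}=\p_iA_j-\p_jA_i+[A_i,A_j].
\]
We put $|A|^2=\sum_j|A_j|^2$ and $|F_A|^2=\sum_{i,j}|F_{ij}|^2$.

It is convenient to treat $d\iota$ and $\nu$ as a single object.

\begin{definition}
A \emph{realisation} of $\sol$ on an open set $U\subset\M$ is a pair $(\iota,\Phi)$, where $\iota:U\to\R^m$ is locally Lipschitz and $\Phi$ is a $W^{1,2}_\loc$-field of linear isometries $V_x\to\R^m$, such that
\begin{equation}\label{realisation}
d\iota=\Phi|_{T\M},\qquad d(\Phi s)=\Phi(Ds)\quad\text{for all smooth sections $s$ of $V|_U$}.
\end{equation}
\end{definition}

In a frame as in \S\ref{subsec: cartan}, $\Phi$ is the orthogonal matrix with columns $\Phi e_a$, and \eqref{realisation} reads
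\begin{equation}\label{frame}
d\iota=\Phi\,\omega,\qquad d\Phi=\Phi\,\Omega .
\end{equation}
This is \eqref{pfaff} with $P=\Phi^\top$. Rigid motions act on realisations by $(\iota,\Phi)\mapsto(Q\iota+b,Q\Phi)$.

\begin{lemma}\label{lem: dictionary}
A map $\iota$ is a $W^{2,2}_\loc$-isometric immersion with extrinsic geometry $\sol$ if and only if $(\iota,\Phi)$ is a realisation for some $\Phi$.
\end{lemma}

\begin{proof}
Given a realisation, $d\iota=\Phi|_{T\M}$ is isometric and lies in $W^{1,2}_\loc$. With $\nu=\Phi|_E$, the normal part of $d(\Phi s)=\Phi(Ds)$ is \eqref{extrinsic}. Conversely, given $\iota$ and $\nu$, put $\Phi=d\iota\oplus\nu$. Only the tangential part of that equation remains to be checked. For $s=Y$ it is Koszul's formula, obtained by differentiating $\p_i\iota\cdot\p_j\iota=g_{ij}$. For $s=\eta$ it follows by differentiating $\nu\eta\cdot d\iota(Y)=0$ and using \eqref{extrinsic}.
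\end{proof}

\subsection{Function spaces}
Let $\M$ be closed and $2<p\le n$. The weak Morrey space $L^{p,n-p}_w$ is defined by the finiteness of
\[
\|f\|_{L^{p,n-p}_w}:=\sup_{x\in\M,\ 0<r\le{\rm diam}\,\M}r^{-\frac{n-p}{p}}\ \sup_{\lambda>0}\ \lambda\,\big|\{z\in B_r(x):|f(z)|>\lambda\}\big|^{1/p},
\]
and $\iota\in L^{p,n-p}_{2,w}$ means that $\iota$, $d\iota$ and $\na d\iota$ belong to it. All we need is
\begin{equation}\label{inclusions}
L^\infty\subset L^{p,n-p}_w\subset L^2 .
\end{equation}
The first inclusion follows from $|B_r(x)|\le Cr^n$. For the second, the largest ball gives $|\{|f|>\lambda\}|\le C\lambda^{-p}$, so that $\int_\M|f|^2\le|\M|+2C\int_1^\infty\lambda^{1-p}\,\dd\lambda<\infty$.

Besides the Leibniz rule in $W^{1,2}_\loc\cap L^\infty_\loc$ and the smooth dependence of linear ODEs on parameters, we use three textbook facts. Here $B\subset\R^n$ is an open ball.
\begin{itemize}
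\item \emph{Rellich's theorem.} A bounded sequence in $W^{1,q}(B)$, $1\le q<\infty$, has a subsequence converging in $L^q(B)$ and a.e.
\item \emph{Poincar\'e's lemma.} A bounded, distributionally closed $1$-form on $B$ is the differential of a Lipschitz function. (Mollify, take primitives, and apply Arzel\`a--Ascoli.)
\item \emph{Monodromy.} A covering space of a simply-connected manifold has a continuous section.
\end{itemize}

\section{The Radial Gauge}\label{sec: gauge}

\subsection{Key Lemma on the radial gauge}
The following is the precise form of \eqref{idea}.

\begin{lemma}\label{lem: key}
Let $B\subset\R^n$ be a ball of diameter $\ell$, and let $A$ be a smooth $\so(m)$-valued $1$-form on a neighbourhood of $\overline B$. There is a smooth map $P:\overline B\to SO(m)$ such that
\[
\|dP+AP\|_{L^1(B)}\le2^n\ell\,\|F_A\|_{L^1(B)} .
\]
\end{lemma}

\begin{proof}
Fix $y\in B$. For $x\in\overline B$ and $t\in[0,1]$, put $v=x-y$, $\gamma=y+tv$, and
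\[
a(t,x)=\sum_iv^iA_i(\gamma),\qquad b_j(t,x)=tA_j(\gamma).
\]
Let $T(t,x)$ solve $(\p_t+a)T=0$ with $T(0,x)={\rm Id}$. It takes values in $SO(m)$, since $a$ is antisymmetric. Set $P_y(x):=T(1,x)$, which is smooth in $(x,y)$.

With $\p_j=\p/\p x^j$, the chain rule gives
\[
[\p_t+a,\ \p_j+b_j]=\p_tb_j-\p_ja+[a,b_j]=t\sum_iv^iF_{ij}(\gamma).
\]
Let $W_j:=(\p_j+b_j)T$. Since $\p_tT^\top=T^\top a$ and $(\p_t+a)T=0$, we obtain
\[
\p_t\big(T^\top W_j\big)=T^\top(\p_t+a)W_j=t\sum_iv^i\,T^\top F_{ij}(\gamma)\,T .
\]
Now $W_j=0$ at $t=0$, and $W_j=\p_jP_y+A_jP_y$ at $t=1$. We integrate in $t$ and use that $T$ is orthogonal and $|v|\le\ell$:
\begin{equation}\label{pointwise}
|dP_y+AP_y|(x)\le\ell\int_0^1|F_A|\big((1-t)y+tx\big)\,\dd t .
\end{equation}

Next we average over $y$. For every $t\in[0,1]$,
\[
\int_B\int_B|F_A|\big((1-t)y+tx\big)\,\dd x\,\dd y\le2^n|B|\,\|F_A\|_{L^1(B)} .
\]
Indeed, substitute $z=(1-t)y+tx\in B$ for $x$ if $t\ge\frac12$, and for $y$ if $t<\frac12$; in both cases the Jacobian is at least $2^{-n}$. By \eqref{pointwise}, the mean of $\|dP_y+AP_y\|_{L^1(B)}$ over $y\in B$ is therefore at most $2^n\ell\,\|F_A\|_{L^1(B)}$. Choose a point $y$ at which the mean is not exceeded.
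\end{proof}

\subsection{The Pfaff system}
We now recover \cite[Lemma~3]{ak} in the form that we need.

\begin{proposition}\label{prop: pfaff}
Let $\Omega$ be an $\so(m)$-valued $1$-form of class $L^2$ on a neighbourhood of a closed ball $\overline B\subset\R^n$, satisfying \eqref{second} in the sense of distributions. Then $dP+\Omega P=0$ for some $P\in W^{1,2}(B;SO(m))$.
\end{proposition}

\begin{proof}
Let a subscript $\e$ denote convolution with a standard mollifier. The form $\Omega_\e$ is smooth and $\so(m)$-valued near $\overline B$. Since $\Omega_\e\to\Omega$ in $L^2(B)$ and $\Omega\wedge\Omega\in L^1$, Equation~\eqref{second} gives
\[
F_{\Omega_\e}=\Omega_\e\wedge\Omega_\e-(\Omega\wedge\Omega)_\e\longrightarrow0\qquad\text{in }L^1(B).
\]
Lemma~\ref{lem: key} provides smooth maps $P^\e:\overline B\to SO(m)$ with
\begin{equation}\label{approx}
dP^\e+\Omega_\e P^\e\longrightarrow0\qquad\text{in }L^1(B).
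\end{equation}
As $|P^\e|=\sqrt m$ and $|\Omega_\e P^\e|=|\Omega_\e|$, these maps are bounded in $W^{1,1}(B)$. By Rellich's theorem, a sequence of them with $\e\to0$ converges a.e.\ to some $P:B\to SO(m)$. By dominated convergence, it converges in $L^2(B)$ too. Hence $\Omega_\e P^\e\to\Omega P$ in $L^1(B)$, and \eqref{approx} yields $dP=-\Omega P\in L^2(B)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec: proof}

In view of Lemma~\ref{lem: dictionary}, Theorem~\ref{thm: main} amounts to the following.

\begin{theorem*}
On a simply-connected manifold $\M$, every weak solution $\sol\in L^2_\loc$ has a realisation $(\iota,\Phi)$. It is unique up to a rigid motion and satisfies \eqref{hessian}.
\end{theorem*}

\begin{proof}
We argue in four steps.

\smallskip\noindent
{\bf Step 1. Local existence.} Let $B$ be a coordinate ball whose closure lies in a chart carrying a frame as in \S\ref{subsec: cartan}. Take $P$ from Proposition~\ref{prop: pfaff} and put $\Phi=P^\top$, so that $d\Phi=\Phi\Omega$. The $1$-form $\Phi\omega$ is bounded, and it is closed by \eqref{first}:
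\[
d(\Phi\omega)=\Phi\,(\Omega\wedge\omega+d\omega)=0.
\]
By Poincar\'e's lemma, $\Phi\omega=d\iota$ for a Lipschitz map $\iota:B\to\R^m$. Thus \eqref{frame} holds, and $(\iota,\Phi)$ is a realisation on $B$.

\smallskip\noindent
{\bf Step 2. Uniqueness.} Let $(\iota,\Phi)$ and $(\hat\iota,\hat\Phi)$ be realisations on a connected open set. The $O(m)$-valued map $Q:=\hat\Phi\Phi^{-1}$ does not depend on a choice of frame, and in any frame
\[
dQ=d\big(\hat\Phi\Phi^\top\big)=\hat\Phi\,\big(\Omega+\Omega^\top\big)\,\Phi^\top=0.
\]
So $Q$ is constant, and $d(\hat\iota-Q\iota)=0$. Hence exactly one rigid motion takes $(\iota,\Phi)$ to $(\hat\iota,\hat\Phi)$.

\smallskip\noindent
{\bf Step 3. Global existence.} Let $\mathscr R\to\M$ be the space of germs of realisations, with the usual sheaf topology. Take $B$ and $(\iota,\Phi)$ as in Step~1. By Step~2, every germ at a point of $B$ is the germ of $(Q\iota+b,Q\Phi)$ for exactly one pair $(Q,b)$. The part of $\mathscr R$ over $B$ is therefore a disjoint union of open copies of $B$, so $\mathscr R$ is a covering space of $\M$. As $\M$ is simply-connected, $\mathscr R$ has a continuous section, which is a realisation on all of $\M$.

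\smallskip\noindent
{\bf Step 4. Regularity.} By \eqref{realisation} and \eqref{D},
\[
(\na d\iota)(X,Y)=\p_X(\Phi Y)-\Phi(\na_XY)=\Phi\big(\two(X,Y)\big).
\]
Since $\Phi$ is an isometry a.e., this gives \eqref{hessian}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: morrey}]
By \eqref{inclusions} we have $\sol\in L^2$, so Theorem~\ref{thm: main} provides $\iota$. As $\M$ is closed, $\iota$ and $d\iota$ are bounded, and hence lie in $L^{p,n-p}_w$. So does $\na d\iota$, by \eqref{hessian}. Finally, $L^{p,n-p}_{2,w}\subset W^{2,2}$, so uniqueness follows from Theorem~\ref{thm: main}.
\end{proof}

\begin{remark}
By \eqref{hessian}, the Hessian of $\iota$ inherits every Lebesgue, Lorentz or Morrey bound on $\two$. In particular, $\sol\in L^s_\loc$ gives $\iota\in W^{2,s}_\loc$ for each $s\ge2$, including the critical exponent $s=n$. If $V$ is oriented and the maps $\Phi$ are required to preserve orientation, then $Q\in SO(m)$ in Step~2, and uniqueness holds up to proper rigid motions.
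\end{remark}

\begin{remark}\label{rem: rough}
Suppose only that $g\in W^{1,2}_\loc\cap L^\infty_\loc$ and $g^{-1}\in L^\infty_\loc$. Gram--Schmidt then produces orthonormal frames in $W^{1,2}_\loc\cap L^\infty_\loc$, for which $\Omega\in L^2_\loc$ and \eqref{first} holds a.e. With weak solutions defined by \eqref{second} in these frames, Steps~1--4 are unchanged, since they use only the Leibniz rule in that algebra. In coordinates, $\p_i\p_j\iota=\sum_l\Gamma^l_{ij}\p_l\iota+\Phi(\two_{ij})$, where $\Gamma^l_{ij}$ are the Christoffel symbols. So Theorem~\ref{thm: morrey} also holds for such metrics, provided that their first derivatives lie in $L^{p,n-p}_w$.
\end{remark}

\section{Weak compactness of immersed submanifolds}\label{sec: compactness}

We close with a consequence of Theorem~\ref{thm: main} for a fixed metric. For related results, see Chen--Slemrod--Wang \cite{csw} on solutions bounded in $L^s$ with $s>2$, and \cite{l,ls} on immersions with varying metrics.

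\begin{corollary}
Fix a closed simply-connected $(\M,g)$ and a bundle $(E,g^E)$. Let $\sol^j$ be weak solutions bounded in $L^2$, and let $\iota^j$ be corresponding immersions with mean zero. Along a subsequence, $\sol^j\weak\sol$ in $L^2$ and $\iota^j\weak\iota$ in $W^{2,2}$, where $\sol$ is a weak solution and $\iota$ is an isometric immersion with extrinsic geometry $\sol$.
\end{corollary}

\begin{proof}
The maps $\iota^j$ are bounded in $W^{2,2}$ by \eqref{hessian}, and the fields $\Phi^j$ are bounded in $W^{1,2}$ by \eqref{frame}. Pass to a subsequence along which $\sol^j$, $\iota^j$ and $\Phi^j$ converge weakly, and $\Phi^j\to\Phi$ in $L^2$ and a.e. Then $\Phi$ is a field of isometries and \eqref{frame} passes to the limit, so $(\iota,\Phi)$ is a realisation of $\sol$. Finally, $\Omega=\Phi^\top d\Phi$ gives $d\Omega=d\Phi^\top\wedge d\Phi=-\Omega\wedge\Omega$, where the first equality follows by smooth approximation of $\Phi$ in $W^{1,2}$.
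\end{proof}

\end{document}
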